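\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}
\newcommand{\ex}{\mathbf}
\newcommand{\totb}[1]{\underline{#1}}
\newcommand{\ro}{{}^{r}\Omega}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Msw}{\mathcal M^{\omega}}
\newcommand{\bMs}{\bar{\mathcal M}^{\omega}}
\newcommand{\DM}{\overline{\mathcal M}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\expl}{Expl}
\DeclareMathOperator{\id}{id}

\title[A gluing formula with arbitrary insertions]{A tropical gluing formula for Gromov Witten invariants with arbitrary insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

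\begin{document}

\begin{abstract}
Parker's tropical gluing formula computes the Gromov Witten invariants of an exploded manifold for insertions which are generated by functions. This paper removes that restriction. The result is a formula for symplectic normal crossing degenerations which allows every cohomology class of the general fiber. It is an identity between differential forms that are constructed separately on each piece. Cohomology classes do not suffice: two symplectic sums of the same pieces along smoothly isotopic maps can have different Gromov Witten invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends Parker's gluing formula \cite[Theorem 4.7]{egw} to arbitrary insertions. We use the notation of \cite{egw}, and refer to \cite{iec} for exploded manifolds. Throughout, $\ex B$ is a basic, complete exploded manifold of positive dimension, and $J$ is a civilized almost complex structure tamed by $\omega$. As in Parker's theorem, we assume Gromov compactness \cite[Definition 1.2]{egw} for $\ex B$ and for the tropical completions $\check{\ex B}_v$ of its strata. By \cite{cem} this holds, for example, when $J$ is $\dbar\log$ compatible and the tropical part $\totb{\ex B}$ has an integral affine immersion into a Euclidean space.

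Parker's formula writes the integral of a closed form $\theta$ over the virtual moduli space as a sum over tropical curves, provided that $\theta$ is generated by functions. This proviso excludes the angular forms $d\arg\tilde z$ on the necks of $\ex B$. When $\ex B$ is a degeneration of a compact symplectic manifold, those forms are needed to represent the classes which are nonzero on vanishing cycles. For a torus degenerating to a cycle of spheres, half of $H^1$ is already excluded.

For such $\theta$, the integrals in the formula can change when a relative invariant is changed by an exact form. We show that the formula nevertheless holds for every $\theta$ once the relative invariants are represented by suitable forms. These forms depend on one elementary choice.

\begin{defn}
A framing of $\ex B$ consists of a smooth map $\iota:\ex B\longrightarrow\mathbb R^M$ which immerses each stratum of the smooth part of $\ex B$, together with a finite list of smooth vector fields $w_l$ which span $T\ex B$. Appending zero coordinates or zero vector fields is not regarded as changing the framing.
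\end{defn}

Framings exist by a partition of unity argument. A framing of $\ex B$ induces a framing of each $\check{\ex B}_v$, just as $J$ does. Our forms also depend on the number $N$ and the size $\epsilon$ of the perturbations used.

\begin{defn}
A statement holds eventually if, for every sufficiently large integer $N$, it holds for all sufficiently small $\epsilon>0$.
\end{defn}

Let $[\gamma]$ record the $n$ labeled ends of a tropical curve $\gamma$ up to deformation. Call $(g,[\gamma],E)$ stable if $E>0$ or $2g-2+n>0$. The stack of curves with genus $g$, ends $[\gamma]$ and energy $E$ has an evaluation map
\[\psi:\Msw_{g,[\gamma],E}\longrightarrow \ex X_{g,[\gamma]}:=\End_{[\gamma]}\ex B\times\expl\DM_{g,n},\]
which records the ends of a curve and its stabilized domain. A moduli space of abstract curves is taken to be a point when $2g-2+n\leq0$. Write $\Mod_{g,[\gamma],E}$ for Parker's virtual moduli space, and $\ro^*$ for refined differential forms \cite[Definition 3.2]{egw}.

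\begin{thm}\label{main}
There is a rule which attaches to each framed $(\ex B,J,\omega)$ and each stable $(g,[\gamma_0],E)$ closed forms
\[\eta_{g,[\gamma_0],E}=\eta^{N,\epsilon}_{g,[\gamma_0],E}\in\ro^*_c(\ex X_{g,[\gamma_0]}),\]
defined eventually, for which the following statements hold eventually.
\begin{enumerate}
\item\label{main1} For every closed $\theta\in\ro^*(\ex X_{g,[\gamma_0]})$,
\[\int_{\Mod_{g,[\gamma_0],E}}\psi^*\theta=\int\theta\wedge\eta_{g,[\gamma_0],E}.\]
\item\label{main2} For every $\theta\in\ro^*(\End_{[\gamma_0]}\ex B\times\DM_{g,n})$, closed or not,
\begin{equation}\label{formula}
\int\theta\wedge\eta_{g,[\gamma_0],E}=\sum_{\gamma}\frac{\prod m_e}{\abs{\Aut\gamma}}\sum_{g_v,E_v}\int_{Q_\gamma}\theta\wedge\bigwedge_{v\in\gamma}\eta_{g_v,[\gamma_v],E_v}.
\end{equation}
\end{enumerate}
\end{thm}

The terms in (\ref{formula}) are as follows.
\begin{itemize}
\item The first sum is over tropical curves $\gamma$ in $\totb{\ex B}$ with ends $[\gamma_0]$. The second is over stable labels $(g_v,E_v)$ of the vertices with $\sum g_v+b_1(\gamma)=g$ and $\sum E_v=E$.
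\item The $m_e$ are the multiplicities of the internal edges. A contracted edge has multiplicity $0$.
\item $\gamma_v$ is the star of $v$, with its $n_v$ edges extended to infinity. The form $\eta_{g_v,[\gamma_v],E_v}$ is the one which the rule attaches to the framed manifold $\check{\ex B}_v$. It does not depend on the rest of $\ex B$, on the rest of $\gamma$, or on $\theta$.
\item $Q_\gamma:=\prod_e\Mod_{\gamma_e}\times\prod_v\Mod_{g_v,n_v}$. Here $e$ runs over all edges, $\Mod_{\gamma_e}$ is the manifold of unparametrized maps of a cylinder with tropical part $e$, and $\Mod_{g_v,n_v}$ is the moduli space of smooth curves. The form $\theta$ is pulled back to $Q_\gamma$ using the ends of $\gamma$ and the gluing map to $\DM_{g,n}$. Each vertex form is pulled back using the factors adjacent to its vertex.
\item The \emph{type} of a labeled tropical curve consists of its labeled graph, the strata containing its vertices and edges, and the derivatives of its edges. Outside a finite set of types, each type eventually contributes zero, and the sum is taken over this finite set. For each $\theta$ it has finitely many nonzero terms. The bounds on $N$ and $\epsilon$ do not depend on $\theta$.
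\end{itemize}

The vertex forms represent Parker's relative invariants, but they are not themselves invariants. One would prefer a formula for all insertions which uses only relative invariants and the topology of the degeneration. No such formula exists, even for a symplectic sum.

\begin{thm}\label{example}
There are a closed symplectic $6$-manifold $W$ and a symplectomorphism $\phi$ of $W$, smoothly isotopic to the identity, with the following property. Let $M_\phi$ be the symplectic sum of two copies of $W\times S^2$ along $W\times\{0,\infty\}$, glued by $\id$ at $0$ and by $\phi$ at $\infty$. Then no linear isomorphism $H^3(M_\phi;\mathbb R)\longrightarrow H^3(M_{\id};\mathbb R)$ matches the genus $0$, four point Gromov Witten invariants of energy $1$.
\end{thm}

The sum formulas of Li and Ruan \cite{LR}, Ionel and T.~Parker \cite{IP}, and J.~Li \cite{Li} take their insertions from the singular fiber. An extension to other insertions was proposed in \cite{IP}, and Tehrani and Zinger \cite[Section 5.3]{TZ} argue that it is not well defined. Parker's later formulas \cite{tgf} add descendants and classes from Deligne Mumford space. They compute the contribution of each tropical curve as a cohomology class, so they do not reach the insertions treated here. The logarithmic formula of Maulik and Ranganathan \cite{MR1} takes its insertions from the total space of the degeneration.

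For projective degenerations, vanishing cohomology has been reached by algebraic methods. Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} determine all invariants of complete intersections. Maulik and Ranganathan \cite{MR2} show that the Gromov Witten cycles of a general fiber lie in the span, over the tautological ring, of those of the strata. Theorem \ref{main} needs no integrable complex structure.

The idea that arbitrary closed forms should be glued at chain level comes from symplectic field theory \cite{EGH,Ish}, which cuts along one hypersurface. Venugopalan and Woodward \cite{VW} treat multiple cuts at chain level for holomorphic discs. Our use of Thom forms follows \cite{CT,FOOO}, and perturbations which depend on one component at a time occur in \cite{CM}. The new ingredient is a single sequence of such perturbations, chosen independently of $\ex B$, which gives transversality in every genus. Theorem \ref{example} is close in spirit to Rubin-Blaier's quantum Johnson homomorphism \cite{RB}, which also uses a blowup of $\mathbb CP^3$ along a curve.

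Section \ref{structure} describes the perturbed $\dbar$ equation. Section \ref{forms} constructs the forms $\eta$ and proves part (\ref{main1}) of Theorem \ref{main}, and Section \ref{gluing} proves part (\ref{main2}). Section \ref{examples} treats symplectic sums and proves Theorem \ref{example}. The perturbations are constructed in Appendix \ref{construction}.

\section{Structure of the perturbed $\dbar$ equation}\label{structure}

We write \emph{regular} for $C^{\infty,\underline1}$. A function on a stack of curves is regular if it gives a regular function on the base of each regular family, continuously in the family. Holomorphic curves are always stable. For a curve $f$, let $Y(f)$ be the Fr\'echet space of regular $(0,1)$-forms with values in $f^*T\ex B$ which vanish on all edges.

\subsection{Results of Parker}

We use the following facts.

\smallskip
\noindent\textbf{(A) Obstruction models} \cite[Definitions 2.5 and 2.12, Theorem 2.17, Proposition 2.27, Theorem 2.28]{egw}. A holomorphic curve $f_0$ with a smooth component belongs to a regular family $\hat f=(f_x)_{x\in\ex F}$ with a finite group $G$ of automorphisms and some extra marked points. Let $X(f_x)$ be the space of regular sections of $f_x^*T\ex B$ which vanish at these points. There are an exponential map $F$ and a neighborhood $\mathcal O$ of $\hat f$ such that each curve in $\mathcal O$ can be written in $\abs G$ ways as $F(\nu)$, with $x\in\ex F$ and $\nu\in X(f_x)$. We call such a choice a \emph{lift}. Lifts vary regularly in regular families.

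The operator $D\dbar:X(f_x)\longrightarrow Y(f_x)$ is injective. Its image is closed, and is complementary to the fiber $V_x$ of a finite rank bundle $V$ with $\dbar f_x\in V_x$. The map $\ex F\longrightarrow\expl\DM_{g,n}$ is a submersion. The tropical part of $\ex F$ consists of copies of the complete polytope which parametrizes the tropical curves of the type of $\totb{f_0}$ and their degenerations.

\smallskip
\noindent\textbf{(B) Regularity} \cite{reg}, \cite[Theorems 2.14 and 2.29]{egw}. A simple perturbation is a regular section $\mathfrak P$ of $(T^*_{vert}\ex C(\hat f)\otimes T\ex B)^{0,1}$ over $\ex C(\hat f)\times\ex B$ which vanishes on edges. After shrinking the model, the following holds for all small $\mathfrak P$. For each $x$ there is exactly one $\nu\in X(f_x)$ with $F(\nu)\in\mathcal O$ and $\dbar F(\nu)-\mathfrak P\in V_x$. It is regular in $x$ and in any parameters on which $\mathfrak P$ depends regularly. It depends continuously on $\mathfrak P$, and is zero when $\mathfrak P=0$.

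\smallskip
\noindent\textbf{(C) Cutting and gluing} \cite[Section 4.2, Lemma 4.5 and its proof]{egw}. Let $\bMs_\gamma$ be the closure of the stack of curves whose tropical part is identified with $\gamma$. Cutting the internal edges of $\gamma$ turns a regular family $f$ in $\bMs_\gamma$ into regular families $f_v$ in $\check{\ex B}_v$. These match, in the sense that the two ends coming from each internal edge have the same evaluation. Conversely, suppose that $\gamma$ has no contracted internal edge. Take a regular family of matching curves $f_v$ whose tropical parts fit together in $\totb{\ex B}$. Then the ways of gluing them form a covering of the base of degree $\prod m_e$, over which the glued curves form a regular family.

\smallskip
\noindent\textbf{(D) Orientations} \cite[Remark 2.18, Section 2.10, Appendix B]{egw}. The base $\ex F$ and the bundle $V$ are oriented using complex structures and a homotopy from $D\dbar$ to a complex linear operator. At a holomorphic curve, the resulting orientation of the determinant line of the linearized equation is independent of the model. It is compatible with the fiber product in (C).

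\smallskip
\noindent\textbf{(E) Integration} \cite{dre}, \cite[Section 3.2]{egw}. The integral of a compactly supported refined form over an oriented exploded manifold $T$ is the sum of its integrals over the ordinary manifolds $T|_q$, for $q\in\totb T$. These converge absolutely, and the top degree part of the form vanishes over all but finitely many $q$. Stokes' theorem holds for completely supported forms. Integration along the fibers of a submersion preserves $\ro^*_c$, satisfies the projection formula, and commutes with fiber products. In particular it can be computed one fiber at a time.

\subsection{Perturbations of finite type}

\begin{defn}
A perturbation of finite type on an obstruction model assigns to each lifted curve $f$ the value along $f$ of $\mathfrak P_{\xi(f)}$. Here $\xi$ is a regular $\mathbb R^k$ valued function of lifted curves, and $(\mathfrak P_a)_{a\in\mathbb R^k}$ is a regular family of simple perturbations.
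\end{defn}

Finitely many such perturbations can always be written with the same $\xi$.

\begin{lemma}\label{finite type}
Fix $\xi$, and shrink $\mathcal O$ so that $\xi$ is bounded. Then (B) holds for small perturbations of finite type with this $\xi$.
\end{lemma}

\begin{proof}
Choose a closed ball whose interior contains the closure of the image of $\xi$. Apply (B) to $\mathfrak P_a$ for $a$ in this ball, and call the solution $\nu(x,a)$. The solutions for the perturbation of finite type are exactly those $\nu(x,a)$ for which
\[a=\xi(F(\nu(x,a))).\]
When $\mathfrak P=0$, the right hand side does not depend on $a$. For small $\mathfrak P$ it is therefore a contraction of the ball, uniformly on compact subsets of $\ex F$. Its fixed point is unique, and is regular by the implicit function theorem.
\end{proof}

\subsection{Perturbations which split along edges}

The next proposition is proved in Appendix \ref{construction}.

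\begin{prop}\label{perturbations}
Let $\ex B$ be framed, let $(g,[\gamma_0],E)$ be stable, and let $N\in\mathbb N$. Each curve $f$ in some neighborhood of the holomorphic curves in $\Msw_{g,[\gamma_0],E}$ carries a finite set $I(f)=I_N(f)$ and elements $\lambda_i(f)\in Y(f)$ for $i\in I(f)$. The germ of these data along the holomorphic curves is natural under isomorphisms of curves and of framed targets, and has the following properties.
\begin{enumerate}
\item\label{p1} Each $\lambda_i(f)$ has a canonical continuation to deformations of $f$. For a small deformation $f'$, continuation identifies $I(f')$ with a subset of $I(f)$, and the remaining $\lambda_i$ vanish near $f'$. If $f$ is holomorphic, the continuations have finite type on a small obstruction model at $f$.
\item\label{p2} For $f$ in a neighborhood of any holomorphic curve in $\bMs_\gamma$, we have $I(f)=\coprod_vI(f_v)$. For $i\in I(f_v)$, the form $\lambda_i(f)$ is $\lambda_i(f_v)$ extended by zero.
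\item\label{p3} The data for $N$ are contained in those for $N+1$. If $f$ is holomorphic, the $\lambda_i(f)$ for all $N$ span a dense subspace of $Y(f)$.
\end{enumerate}
\end{prop}

\subsection{Thickened moduli spaces}

Near a holomorphic curve $f_0$, put $I=I(f_0)$ and consider the equation
\begin{equation}\label{equation}
\dbar f=\sum_{i\in I}c_i\lambda_i(f),\qquad c\in\mathbb C^I.
\end{equation}
Let $D_\delta\subset\mathbb C$ be the disc of radius $\delta$.

\begin{lemma}\label{charts}
For all sufficiently large $N$, each holomorphic curve $f_0$ in $\Msw_{g,[\gamma_0],E}$ has an obstruction model and a $\delta>0$ with the following property. The solutions $(f,c)$ of (\ref{equation}), with $f$ a lifted curve in $\mathcal O$ and $c\in D_\delta^I$, form a regular family over the zero set
\[T\subset\ex F\times D_\delta^I\]
of a transverse section of $V$. Moreover $\psi:T\longrightarrow\ex X_{g,[\gamma_0]}$ is a submersion.
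\end{lemma}

\begin{proof}
Lemma \ref{finite type} gives regular $\nu(x,c)\in X(f_x)$ and $s(x,c)\in V_x$ with
\[\dbar F(\nu)-\sum c_i\lambda_i(F(\nu))=s,\qquad \nu(x,0)=0.\]
The solutions of (\ref{equation}) correspond to $T=s^{-1}(0)$. Differentiating in the direction $c$ at $(f_0,0)$ gives
\[D\dbar\,\dot\nu-\sum c_i\lambda_i(f_0)=\dot s,\]
and by (A) this equation determines $\dot\nu$ and $\dot s$. Let $L(c)$ consist of $\dot s$ together with the values of $\dot\nu$ on the ends of $f_0$. We claim that $L$ is surjective for large $N$.

Let $X_0\subset X(f_0)$ consist of the sections which vanish on the ends. Then $D\dbar X_0$ is closed and has finite codimension in $Y(f_0)$. By Proposition \ref{perturbations}(\ref{p3}), for large $N$ it spans $Y(f_0)$ together with the $\lambda_i(f_0)$. Given $v\in V$ and values on the ends, choose $\nu_0\in X(f_0)$ with these values, and solve
\[D\dbar\nu_1-\sum c_i\lambda_i(f_0)=v-D\dbar\nu_0,\qquad\nu_1\in X_0.\]
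For this $c$ we have $\dot\nu=\nu_0+\nu_1$ and $\dot s=v$, which proves the claim.

Surjectivity of $L$ persists at nearby points of $\ex F$, and it persists when $N$ increases. By Gromov compactness, one lower bound for $N$ therefore works at every holomorphic curve, using restrictions of finitely many models. Where $L$ is surjective, $s$ is transverse to zero and $T\longrightarrow\ex F\times\End_{[\gamma_0]}\ex B$ is a submersion. By (A), so is $\psi$. Now shrink $\ex F$ and $\delta$.
\end{proof}

We call $T$ a \emph{chart}, and orient it using (D) and the complex orientation of $\mathbb C^I$. Its polytopes are those of $\ex F$, so they are complete.

\section{Representing Gromov Witten invariants using Thom forms}\label{forms}

\subsection{Construction of the forms}

Fix once and for all a nonnegative two form of integral $1$ with compact support in $D_1$. Let $\tau_\epsilon$ be its rescaling to $D_\epsilon$. On a chart, put
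\[\tau:=\bigwedge_{i\in I}\tau_\epsilon(c_i).\]

Take $N$ as in Lemma \ref{charts}, and cover the holomorphic curves by finitely many charts $T_\alpha$. As in \cite[Sections 2.10 and 3.2]{egw}, bump functions on the $\ex F_\alpha/G_\alpha$ give a regular partition of unity $\{\rho_\alpha\}$ on a neighborhood $\mathcal U$ of the holomorphic curves. The support of $\rho_\alpha$ lies in $\mathcal O_\alpha$, over a compact subset of $\ex F_\alpha$.

Let $\mathcal Z^\epsilon$ be the set of curves in $\mathcal U$ which solve (\ref{equation}) with all $\abs{c_i}\leq\epsilon$. Since $T_\alpha$ is closed in $\ex F_\alpha\times D_\delta^I$, we have the following.
\begin{quote}
$(*)$\quad If $\epsilon_j\to0$ and $f^j\in\mathcal Z^{\epsilon_j}$, then a subsequence converges in some chart to a holomorphic curve.
\end{quote}
For the same reason, when $\epsilon$ is small, all solutions over the above compact subsets with $\abs{c_i}\leq\epsilon$ lie in $\mathcal U$. So $\rho_\alpha\tau$ is a completely supported form on $T_\alpha$, and we may define
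\begin{equation}\label{eta}
\eta_{g,[\gamma_0],E}:=\sum_\alpha\frac1{\abs{G_\alpha}}\,(\psi|_{T_\alpha})_!(\rho_\alpha\tau).
\end{equation}

Let $\vartheta$ be a form built from regular functions on the stack, their differentials, and pullbacks of refined forms by $\psi$. The top degree part of $\abs G^{-1}\vartheta\wedge\tau$ is a signed measure on a chart. Push it forward to the set of isomorphism classes of curves.

\begin{lemma}\label{measure}
For small $\epsilon$, the measures from different charts agree on the overlaps of the supports of the $\rho_\alpha$. They therefore define a finite signed measure $\mu_\vartheta$ on $\mathcal Z^\epsilon$. The form (\ref{eta}) is closed, satisfies
\begin{equation}\label{mass}
\int\theta\wedge\eta_{g,[\gamma_0],E}=\mu_{\psi^*\theta}(\mathcal Z^\epsilon),
\end{equation}
and is eventually independent of the charts and of the partition of unity.
\end{lemma}

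\begin{proof}
Let $f\in\mathcal Z^\epsilon$ lie in the chart at $f_0$. By Proposition \ref{perturbations}(\ref{p1}), the variables $c_i$ with $i\in I(f_0)\setminus I(f)$ do not occur in (\ref{equation}) near $f$. Near $f$, the chart is thus a product of discs with the space of solutions involving only the variables indexed by $I(f)$. Integration over the discs contributes a factor $1$. The remaining stack of solutions is described without reference to a chart. Its orientation is independent of the chart at holomorphic curves by (D), and hence for small $\epsilon$ by $(*)$. This proves the first statement.

Equation (\ref{mass}) is the projection formula. By $(*)$, for small $\epsilon$ its right hand side does not depend on our choices. A refined form is determined by its integrals against all refined forms, because these include the compactly supported forms on the fiber over any one tropical point. So $\eta$ does not depend on our choices either. Finally, Stokes' theorem on each chart gives
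\[\mu_{\psi^*d\theta}(\mathcal Z^\epsilon)=-\sum_\alpha\mu_{d\rho_\alpha\wedge\psi^*\theta}(\mathcal Z^\epsilon)=0\]
for every $\theta$. Hence $d\eta=0$.
\end{proof}

\subsection{Comparison with the virtual moduli space}

\begin{proof}[Proof of Theorem \ref{main}(\ref{main1})]
The virtual moduli space is the solution set of $\dbar f=\mathfrak P(f)$, where $\mathfrak P$ is a multiperturbation transverse to $\dbar$. We may take $\mathfrak P$ as small as we like without changing the integrals of closed forms \cite[Theorems 2.24 and 3.5]{egw}.

Fix the obstruction models which parametrize $\mathfrak P$. Near a holomorphic curve, $\mathfrak P$ has finitely many branches $\mathfrak P_1,\dotsc,\mathfrak P_r$, each of weight $1/r$. These have finite type: $\xi$ records the positions of the marked points of those models and the values of $\nu$ there, as in the proof of \cite[Theorem 2.29]{egw}. Choose our charts small enough for this description. Then choose $\mathfrak P$ small, and then $\epsilon$ small.

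For each branch, consider
\[\dbar f=a\,\mathfrak P_l(f)+b\sum c_i\lambda_i(f)\]
as $(a,b)$ runs along the segments from $(0,1)$ to $(1,1)$ and from $(1,1)$ to $(1,0)$. Lemma \ref{finite type} reduces this equation to the vanishing of a section of $V$. Over the support of $\rho_\alpha\tau$, all solutions lie in $\mathcal U$ and the section is transverse to zero. On the first segment, transversality holds because the section is close to $s$. On the second, it holds because the section is close to the one defining the virtual moduli space.

We obtain oriented cobordisms in each chart. Give them weight $1/(r\abs{G_\alpha})$ and apply Stokes' theorem to $\rho_\alpha\psi^*\theta\wedge\tau$. The weighted collection of branches does not depend on the chart, so the terms containing $d\rho_\alpha$ cancel as in Lemma \ref{measure}. The boundary term at $(0,1)$ is (\ref{mass}). At $(1,0)$ all the $c_i$ are free variables, and integrating them out leaves $\int_{\Mod_{g,[\gamma_0],E}}\psi^*\theta$.
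\end{proof}

If $\theta$ is also generated by functions, this argument applies to each tropical curve separately, as in \cite[Theorem 3.5]{egw}. So (\ref{formula}) recovers Parker's formula term by term.

\section{Gluing the relative forms}\label{gluing}

\subsection{Cutting and gluing solutions}

Write $\mathcal Z_v^\epsilon$ for the set $\mathcal Z^\epsilon$ belonging to $\check{\ex B}_v$ and $(g_v,[\gamma_v],E_v)$.

\begin{lemma}\label{cut}
Fix a type with no contracted internal edge. Eventually, a curve $f$ of this type lies in $\mathcal Z^\epsilon$ if and only if each $f_v$ lies in $\mathcal Z_v^\epsilon$. In that case the conclusion of Proposition \ref{perturbations}(\ref{p2}) holds near $f$.
\end{lemma}

\begin{proof}
Fix $N$ large enough for $\ex B$ and for each vertex. All curves of the given type lie in $\bMs_\gamma$ for any one $\gamma$ of that type. Suppose that $\epsilon_j\to0$, and that $f^j$ are curves of this type. Assume either that $f^j\in\mathcal Z^{\epsilon_j}$ for all $j$, or that $f^j_v\in\mathcal Z_v^{\epsilon_j}$ for all $j$ and $v$.

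It suffices to show that a subsequence converges in $\bMs_\gamma$ to a holomorphic curve. Indeed, by (C) the pieces then converge to holomorphic curves too. So for large $j$ the curve $f^j$ and its pieces lie in the neighborhoods used to define $\mathcal Z^\epsilon$ and $\mathcal Z_v^\epsilon$. Proposition \ref{perturbations}(\ref{p2}) then identifies equation (\ref{equation}) near $f^j$ with the same equations for the pieces.

In the first case, $(*)$ gives a subsequence converging in a chart. We may assume that the tropical parts of the $f^j$ lie in one face of its polytope, and are identified with our type in the same way. The part of the chart over the open star of that face is a family in $\bMs_\gamma$, and it contains the limit.

In the second case, we may assume that each $f^j_v$ converges in a chart $T_v$. Let $\ex P$ be the fiber product of the $T_v$ defined by the matching conditions. It is an exploded manifold, because the evaluation maps are submersions. The map $\ex P\longrightarrow\prod T_v$ is proper, being a base change of a diagonal. So a subsequence converges to a point $p\in\ex P$ at which all $c_i$ vanish.

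Consider the polytope of a coordinate chart about $p$. The tuples of tropical curves which fit together in $\totb{\ex B}$ form a relatively open subpolytope. It is cut out by requiring the glued edges to have positive length, and the vertices to avoid the faces removed by tropical completion. This subpolytope contains the tropical parts of our sequence, so it meets the stratum containing $\totb p$. Points of one stratum which differ only in their tropical part have the same neighborhoods. We may therefore choose $p$ over this subpolytope. By (C), the glued curves form a regular family over a finite cover of this region. Hence a subsequence of the $f^j$ converges to a holomorphic curve.
\end{proof}

\subsection{The gluing formula}

\begin{proof}[Proof of Theorem \ref{main}(\ref{main2})]
By (\ref{mass}) and (E), the left hand side of (\ref{formula}) is the finite sum
\[\sum_\gamma\mu_{\psi^*\theta}(\mathcal Z^\epsilon|_\gamma),\]
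where $\mathcal Z^\epsilon|_\gamma$ consists of the curves with tropical part isomorphic to $\gamma$. By $(*)$, the only types which eventually occur are those given by the faces of the polytopes of a fixed finite set of obstruction models.

Suppose that $\gamma$ has a contracted internal edge. Varying its length gives a nonzero integral vector at each point of a chart over $\gamma$. This vector does not move the ends. It is also killed by the maps to $\DM_{g,n}$ and $\mathbb C^I$, which factor through the smooth part. So the top degree part of $\psi^*\theta\wedge\tau$ vanishes over $\gamma$, and $\gamma$ contributes zero to both sides.

Now let $\gamma$ have no contracted internal edge. Choosing an identification of the tropical part with $\gamma$ gives a cover of degree $\abs{\Aut\gamma}$, which is a disjoint union over the labels $(g_v,E_v)$. Fix the labels. For each choice $\alpha=(\alpha_v)$ of charts for the vertices, let $P_\alpha$ be the manifold of matching tuples in $\prod_vT_{\alpha_v}|_{\gamma_v}$. Evaluation is a submersion $P_\alpha\longrightarrow Q_\gamma$. Its fibers are products of fibers of the maps $\psi$ on $T_{\alpha_v}|_{\gamma_v}$.

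Discard the free variables as in Lemma \ref{measure}. By Lemma \ref{cut} and (C), the stack of solutions $(f,c)$ with tropical part $\gamma$ is then a covering of degree $\prod m_e$ of the stack of matching solutions $(f_v,c_v)$. This covering preserves orientations by (D) and $(*)$. Since $I(f)=\coprod I(f_v)$, the form $\tau$ is the product of the corresponding forms $\tau_v$. The contribution of $\gamma$ with these labels is therefore
\begin{equation}\label{contribution}
\frac{\prod m_e}{\abs{\Aut\gamma}}\sum_\alpha\int_{P_\alpha}\theta\wedge\bigwedge_v\frac{\rho_{\alpha_v}\tau_v}{\abs{G_{\alpha_v}}}.
\end{equation}
These integrals converge absolutely. Indeed, the integrals over the charts for $\ex B$ do, and the functions $\rho$ and the form $\tau_\epsilon$ are nonnegative. So we may apply Fubini's theorem to $P_\alpha\longrightarrow Q_\gamma$. All fibers have even dimension, and no signs appear.

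It remains to identify the fiber integral of $\rho_{\alpha_v}\tau_v$ on $T_{\alpha_v}|_{\gamma_v}$ with the value of $\psi_!(\rho_{\alpha_v}\tau_v)$ at the corresponding point of $\ex X_{g_v,[\gamma_v]}$. By (E), the latter is a sum over all tropical curves $\gamma'$ in $\totb{\check{\ex B}_v}$ with the same tropical evaluation as $\gamma_v$. Dilation about $v$ preserves this set, and moves every $\gamma'\neq\gamma_v$. Over such a $\gamma'$ the fiber of $\psi$ has a nonzero integral vector, on which $\tau_v$ vanishes. Thus only $\gamma_v$ contributes. Summing over $\alpha$ and using (\ref{eta}) turns (\ref{contribution}) into the corresponding term of (\ref{formula}).

The same argument applies to any type which does not occur in $\mathcal Z^\epsilon$, and shows that it eventually contributes zero.
\end{proof}

This proof never applies Stokes' theorem to the contribution of a single tropical curve. That is the step for which Parker needs $\theta$ to be generated by functions.

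\section{Examples}\label{examples}

\subsection{Degenerations and symplectic sums}

Suppose that a compact symplectic manifold $M$ and $\ex B$ are fibers of a connected basic family in which Gromov compactness holds. Then $H^*(M;\mathbb R)\cong H^*(\ex B)$, and this isomorphism identifies their Gromov Witten invariants \cite[Example 3.8]{egw}. Represent arbitrary classes on $M$ by closed forms $\theta_1,\dotsc,\theta_n\in\Omega^*(\ex B)$, and let $\theta$ be their exterior product with a closed form on $\DM_{g,n}$. Then (\ref{formula}) computes the corresponding invariant of $M$. Since all of $H^2(M;\mathbb R)$ may be inserted, the divisor axiom \cite[Appendix A]{egw} also separates the real homology classes of a given energy.

This $\theta$ vanishes on integral vectors, so only tropical curves which cannot be deformed contribute. Suppose that $M$ is the symplectic sum of $M_1$ and $M_2$ along a divisor $W$. A vertex in the interior of an edge of $\totb{\ex B}$ can always be moved, so the sum is over the usual bipartite graphs. The manifold $\Mod_{\gamma_e}$ is a component of $W$ for an internal edge, and is $M_1\setminus W$ or $M_2\setminus W$ for an end. Thus the symplectic sum formula holds for all insertions, with the intersection pairing on powers of $W$ replaced by an integral of differential forms.

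\subsection{Isotopic gluing maps}

We now prove Theorem \ref{example}. Let $h\geq3$. The Hilbert scheme of smooth curves of genus $h$ and degree $2h+1$ in $\mathbb CP^3$ is smooth, because $\mathcal O(1)$ is nonspecial on these curves. Every curve of genus $h$ occurs in it. So some connected component $\mathcal H$ dominates the moduli space of curves, and the image of $\pi_1(\mathcal H)$ has finite index in the mapping class group.

Fix $\Sigma\in\mathcal H$, and let $W$ be the blowup of $\mathbb CP^3$ along $\Sigma$. These blowups form a smooth projective family over $\mathcal H$. Choose a closed two form $\Omega$ on the total space which is K\"ahler on each fiber, in the class of a large integer multiple of the hyperplane minus the exceptional divisor. The exceptional lines then have area $1$, and all other curves have area at least $2$. A loop $c$ in $\mathcal H$ determines a mapping class of $\Sigma$. By parallel transport, it also determines a symplectomorphism $\phi_c$ of $W$.

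Let $\Gamma\subset\pi_1(\mathcal H)$ be the subgroup acting trivially on $H:=H_1(\Sigma;\mathbb R)$. It also acts trivially on the homology of $W$. For $c\in\Gamma$, let $P_c$ be the corresponding mapping torus of $\Sigma$. Choose a lift $x$ of the base circle, so that $H_1(P_c;\mathbb R)=H\oplus\mathbb Rx$. The triple cup product on $H^1(P_c;\mathbb R)$ has the form
\[x\wedge\varpi+\tilde\jmath(c)\in\Lambda^3H_1(P_c;\mathbb R),\qquad\tilde\jmath(c)\in\Lambda^3H,\]
where $\varpi\in\Lambda^2H$ is the intersection form. Up to sign, the class $j(c)$ of $\tilde\jmath(c)$ in $\Lambda^3H/(\varpi\wedge H)$ is the Johnson homomorphism. That homomorphism maps the Torelli group onto a full lattice \cite{J1,J2}. Hence $j(\Gamma)$ is free abelian of rank $\binom{2h}3-2h$.

\begin{lemma}\label{trivial}
For large $h$, there is a $c\in\Gamma$ such that $j(c)\neq0$ and $\phi_c$ is smoothly isotopic to the identity.
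\end{lemma}

\begin{proof}
Suppose that a group has a finite subnormal series whose factors are finite or abelian. Define its rank to be the sum of the ranks of the abelian factors. Rank does not increase on passing to subgroups or quotients. Let $\mathcal T$ be the group of isotopy classes of diffeomorphisms of $W$ which act trivially on homology. We show that $\mathcal T$ has rank $O(h^2)$. For large $h$, it follows that $j$ cannot factor through the image of $\Gamma$ in $\mathcal T$, which proves the lemma.

The manifold $W$ is simply connected, with Betti numbers $1,0,2,2h,2,0,1$. By Cerf's theorem \cite{Cerf}, pseudoisotopic diffeomorphisms of $W$ are isotopic. So the classes homotopic to the identity form a quotient of the structure group $\mathcal S_\partial(W\times[0,1])$. The surgery exact sequence \cite{Wall}
\[L_8(\mathbb Z)\longrightarrow\mathcal S_\partial(W\times[0,1])\longrightarrow[(W\times[0,1])/\partial,\,G/O]\]
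shows that this group has rank at most $1+b_3(W)=1+2h$.

Passing from homotopy classes of self equivalences to rational homotopy classes has finite kernel \cite[Section 10]{Su}. A rational self equivalence which is trivial on homology comes from an automorphism of the minimal Lie model which is the identity on indecomposables \cite{FHT}. This model is free on $2$, $2h$, $2$ and $1$ generators of degrees $1$, $2$, $3$ and $5$ respectively. It has dimension $O(h)$ in degrees at most $3$, and dimension $O(h^2)$ in degree $5$. These automorphisms therefore form a unipotent group over $\mathbb Q$ of dimension $O(h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $c\in\Gamma$ and $\phi=\phi_c$. We use the product trivializations of the normal bundles. Then $M_\phi$ is the product of a circle with the restriction to $c$ of our family of blowups. Its symplectic form is $\Omega$ plus an area form on the base torus. Use the given complex structures on the fibers, and lift the complex structure of the torus to the horizontal distribution.

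Every holomorphic sphere lies in a fiber, so the spheres of energy $1$ are the exceptional lines. The tangent bundle of the fiber restricts to such a line as $\mathcal O(2)\oplus\mathcal O\oplus\mathcal O(-1)$, and the quotient in the base direction is trivial. These spheres are therefore cut out transversely. Their moduli space is $P_c\times S^1$.

Integration along the lines gives a map $\pi:H^3(M_\phi)\longrightarrow H^1(P_c\times S^1)$. It is surjective: if we pull a class $a$ back to the exceptional divisor and push it forward to $M_\phi$, then $\pi$ sends the result to $-a$. Up to an overall sign, the four point invariant is
\[(a_1,\dotsc,a_4)\longmapsto\int_{P_c\times S^1}\pi(a_1)\wedge\dotsb\wedge\pi(a_4).\]
Let $y$ be the class of the last circle. The invariant is thus the image of
\[\Xi=(x\wedge\varpi+\tilde\jmath(c))\wedge y\]
under the map induced by an injection $H_1(P_c\times S^1)\longrightarrow H_3(M_\phi)$.

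Since $\Xi\neq0$, the dimension of $\{v:v\wedge\Xi=0\}$ is unchanged by injective linear maps. For the constant loop, this space contains both $x$ and $y$. Now take $c$ from Lemma \ref{trivial}, and let $v=ax+by+v_0$ with $v_0\in H$. If $v\wedge\Xi=0$, the terms containing $x\wedge y$ give
\[a\,\tilde\jmath(c)=v_0\wedge\varpi.\]
As $j(c)\neq0$, this forces $a=0$, and then $v_0=0$. So the space is one dimensional, and the two invariants are not isomorphic.
\end{proof}

In (\ref{formula}), the map $\phi$ enters through the requirement that $J$ and the framing agree on the two sides of each neck.

\appendix

\section{Construction of the perturbations}\label{construction}

This appendix proves Proposition \ref{perturbations}. A framing turns a curve in $\ex B$ into a map from a nodal surface to $\mathbb R^M\subset\ell^2$. We make all our choices for such maps, without reference to $\ex B$.

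\subsection{Stable maps to Hilbert space}

Let $C$ be a compact connected nodal Riemann surface with a finite unordered set of marked points. Let $C^\circ$ be the complement of its nodes and marked points. A \emph{stable map} is a continuous map $u:C\longrightarrow\ell^2$ which is $C^1$ on $C^\circ$, and which is an immersion at some point of each unstable component of $C$. Let $\mathcal S$ be the set of isomorphism classes of stable maps.

Given $u_0$, add points $p$ at which $u_0$ is an immersion, so as to make its domain $C_0$ stable. Let $\mathcal C\longrightarrow U$ be the universal deformation of the resulting curve. Use plumbing coordinates $x$ on $U$, with one gluing parameter $t_a$ for each node $a$. Plumbing identifies each compact subsurface $\Sigma\subset C_0^\circ$ with a subsurface of all nearby fibers $C_x$. Maps $u:C_x\longrightarrow\ell^2$ converge to $u_0$ if $x\to0$, and $u\to u_0$ uniformly and in $C^1$ on each $\Sigma$. This defines the topology of $\mathcal S$.

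Let $L_p$ be the affine subspace of codimension $2$ through $u_0(p)$ which is orthogonal to the image of $du_0$. Following \cite{FO}, the \emph{slice} at $u_0$ consists of the pairs $(x,u)$ near $(0,u_0)$ with $u(p)\in L_p$ for all $p$.

\begin{lemma}
The space $\mathcal S$ is Hausdorff, and each $\Aut u_0$ is finite. If the added points form an invariant set, then a small invariant slice modulo $\Aut u_0$ is a neighborhood of $u_0$.
\end{lemma}

\begin{proof}
Suppose that $u_j\to u$ and $u'_j\to u'$, and that $\varphi_j:u_j\longrightarrow u_j'$ are isomorphisms. Mark the domain of $u_j$ with both sets of added points, and pass to a limit $\tilde C$ in Deligne Mumford space. There are contractions $\pi$ and $\pi'$ from $\tilde C$ to the domains of $u$ and $u'$, and uniform convergence gives $u\pi=u'\pi'$. Both $u$ and $u'$ arise from this map by contracting constant unstable components until none remain. The result of that process is unique. So $\pi'=\varphi\pi$ for an isomorphism $\varphi:u\longrightarrow u'$, and a subsequence of the $\varphi_j$ converges to $\varphi$.

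It follows that $\mathcal S$ is Hausdorff and that $\Aut u_0$ is compact. This group is also discrete, because $u_0$ is injective near the added points. Finally, a map near $u_0$ meets $L_p$ exactly once near $p$. So it lies in the slice, and isomorphisms between members of a small slice preserve the added points and come from $\Aut u_0$.
\end{proof}

Cutting a stable map along a set of nodes gives connected stable maps, with new marked points at the cuts. We call these its \emph{pieces}. A piece is \emph{proper} if at least one node was cut. In a slice, cutting along a set $A$ is continuous on the closed subset $t_A=0$. So the pieces of the members of a compact set form a compact set, and so do the proper pieces. Let $u(f)$ denote the smooth part of $\iota\circ f$.

\begin{lemma}\label{exhaustion}
There are compact metrizable sets $K_1\subset K_2\subset\dotsb\subset\mathcal S$, each closed under taking pieces, with the following property. For every framed $\ex B$ and every stable $(g,[\gamma_0],E)$, some $K_j$ contains $u(f)$ for all holomorphic $f$ in $\Msw_{g,[\gamma_0],E}$.
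\end{lemma}

\begin{proof}
Fix a Riemannian metric on the universal curve over each $\DM_{g,n+m}$. Let $\delta$ be the distance to the nodes and the first $n$ marked points, truncated at $1$. Fix also a Hermitian metric on the vertical tangent bundle, taken logarithmically at these points. This gives the fibers cylindrical necks and ends.

Consider the maps $u$ from these fibers to the closed ball of radius $j$ in $\mathbb R^j$, with $g,n,m\leq j$, which satisfy
\[\abs{du}\leq j\delta^{1/j},\qquad\operatorname{Lip}(du)\leq j,\qquad\abs{\Lambda^2du}\geq1/j\ \text{ at the last $m$ points}\]
in the fiber metric. By the Arzel\`a--Ascoli theorem they form a compact metrizable space, with the first bound giving uniform convergence along the necks. The last bound makes them stable maps once the last $m$ points are forgotten. Let $K_j$ consist of all pieces of these stable maps.

If $f$ is holomorphic, its smooth part is an immersion somewhere on each unstable component. The same is then true of $u(f)$, and we add points there. A regular family has bounded derivatives, and its derivative along the fibers is bounded by a positive power of $\delta$. So the three bounds hold uniformly near $f$ in an obstruction model. Gromov compactness completes the proof.
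\end{proof}

\subsection{Fields which split}

\begin{defn}\label{field}
Let $m\in\{0,1,2\}$. A field on an open subset of $\mathcal S$ assigns to each $u$, compatibly with isomorphisms, a smooth compactly supported tensor field $h(u)$ of a fixed kind on $(C^\circ)^m$. We require that in a slice at each $u_0$,
\begin{equation}\label{local form}
h(x,u)=H\bigl(x,\xi(x,u|_\Sigma)\bigr).
\end{equation}
Here $\Sigma\subset C_0^\circ$ is a compact subsurface containing the added points, and $H$ is a smooth family, over $U\times\mathbb R^k$, of tensor fields supported in $\Sigma^m$. The function $\xi$ has values in $\mathbb R^k$ and is continuous in the $C^1$ topology. It is regular on regular families of pairs $(x,u|_\Sigma)$ with values in some $\mathbb R^M$.
\end{defn}

This condition does not depend on the slice. The positions of the added points of a second slice are functions of $(x,u|_\Sigma)$ of the same kind as $\xi$, by the implicit function theorem. The change of coordinates on $\mathcal C$ is a smooth function of $x$ and these positions. So we need only enlarge $\Sigma$ and append the positions to $\xi$. Fields form a sheaf of modules over the fields with $m=0$.

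Let $K\subset\mathcal S$ be compact and closed under taking pieces. A field \emph{along} $K$ is a germ of a field near $K$. It \emph{splits} if the following holds near each $u_0\in K$, for each set $A$ of nodes of $u_0$. Whenever $t_A=0$, the tensor $h(u)$ is the sum of the tensors $h(u')$, extended by zero, over the pieces $u'$ obtained by cutting $A$. For $m=2$ this includes the requirement that $h(u)$ vanishes at pairs of points in different pieces.

\begin{lemma}\label{extension}
Let $K'\subset K$ be compact sets closed under taking pieces, and let $m\in\{1,2\}$. Every split field along $K'$ extends to a split field along $K$.
\end{lemma}

\begin{proof}
\emph{Partitions of unity.} Let $O$ be a small open neighborhood of $u_0\in K$, whose closure meets $K$ inside a slice. The part of $K\cap\partial O$ where $x=0$ is compact, and each of its members differs from $u_0$ somewhere on $C_0^\circ$. So there is a finite set $S\subset C_0^\circ$ such that
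\[\Theta(u)=\sum_{y\in S}\abs{u(y)-u_0(y)}^2\]
has a positive lower bound there. By compactness, it also has a positive lower bound on the part of $K\cap\partial O$ where $x$ is small. Multiply a bump function of $x$ by a bump function of $\Theta$, and sum over $\Aut u_0$. The result is positive at $u_0$, and extends by zero to a field along $K$. Hence there are partitions of unity along $K$ which consist of fields.

\emph{Reduction.} Put $K^{(0)}=K$, and let $K^{(r+1)}$ consist of the proper pieces of members of $K^{(r)}$. These compact sets decrease, and each is closed under taking pieces. They are empty for large $r$, because the number of nodes is bounded on $K$. We extend successively from $K'\cup K^{(r+1)}$ to $K'\cup K^{(r)}$. So we may assume that all proper pieces of members of $K$ lie in $K'$.

\emph{Local extension.} Let $u_0\in K\setminus K'$. For each nonempty set $A$ of its nodes, the given field on the pieces prescribes a tensor $h_A$ on the locus $t_A=0$. Each $h_A$ has the form (\ref{local form}), and we may use one $\Sigma$ for all $A$.

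Suppose that $A\subset A'$. Since the given field splits, $h_A=h_{A'}$ where $t_{A'}=0$. This is an identity of functions of $(x,u|_\Sigma)$, because any map on $\Sigma$ close to $u_0$ extends to a map on $C_x$ close to $u_0$. Let $x^A$ be the result of setting $t_A=0$ in $x$, and define
\[h(x,u)=\sum_{A\neq\emptyset}(-1)^{\abs A+1}h_A(x^A,u|_\Sigma).\]
This has the form (\ref{local form}). Where $t_a=0$, the terms for $A$ and $A\cup\{a\}$ cancel for each nonempty $A$ not containing $a$. Only $h_{\{a\}}$ remains. So $h=h_A$ on each locus $t_A=0$. This stays true after averaging over $\Aut u_0$.

\emph{Patching.} Use the given field near $K'$. Elsewhere use the local extensions above, on open sets which miss $K'$. The conditions $h=h_A$ are affine in $h$, so they are preserved when we patch with a partition of unity.
\end{proof}

\subsection{Proof of Proposition \ref{perturbations}}

A \emph{generator} is a triple of split fields, each defined compatibly along all the $K_j$:
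\begin{itemize}
\item a complex valued function $\zeta$ on $C^\circ$;
\item a bivector field $\sigma$ on $C^\circ$;
\item a real one form $k(z,\cdot)$ on $C^\circ$ depending on a point $z\in C^\circ$.
\end{itemize}
Put $b=\sigma(d\operatorname{Re}\zeta,d\operatorname{Im}\zeta)$. A \emph{site} of the generator is a point $z$ with $\zeta(z)=1$ and $b(z)\geq1$. Fix a smooth function $\chi$ which is $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. To a site $z$ attach the one form
\[\kappa_z=\chi(b(z))\,k(z,\cdot).\]

The sites form a compact set of nondegenerate zeros of $\zeta-1$, so there are finitely many. Each continues uniquely to a zero of $\zeta-1$ on nearby maps, and every site of a nearby map arises in this way. A continuation which is not a site has $b<1$, so its one form vanishes on a neighborhood. In a slice, the continuations and their one forms are smooth functions of $x$ and $\xi$. Since the three fields split, the sites of a nodal map are those of its pieces, with the same one forms.

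We now choose countably many generators. Let $u_0\in K_j$ have a smooth domain. In a slice, trivialize $\mathcal C$ smoothly and equivariantly, preserving the marked points. Let $K'$ be a compact neighborhood of $u_0$ in $K_j$ lying in this slice. Its members have no nodes, so any $\Aut u_0$ invariant compactly supported tensor field on $(C_0^\circ)^m$ defines a split field along $K'$.

Choose $z_0\in C_0^\circ$ with trivial stabilizer. Choose invariant $\zeta$ and $\sigma$ with $\zeta(z_0)=1$ and $b(z_0)=3$. For each $\kappa$ in a countable dense set of compactly supported one forms on $C_0^\circ$, choose an invariant $k$ with $k(z_0,\cdot)=\kappa$. Extend these fields successively to $K_j,K_{j+1},\dotsc$ by Lemma \ref{extension}.

Countably many such sets $K'$ cover all maps with smooth domain in $\bigcup K_j$. Arrange the resulting generators in a sequence, which is fixed from now on. For each such map, the one forms $\kappa_z$ are dense among the compactly supported one forms on its domain.

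Let $\ex B$ be framed. The map $f\mapsto u(f)$ is continuous near the holomorphic curves. By Lemma \ref{exhaustion}, the first $N$ generators are therefore defined at $u(f)$ for $f$ in a neighborhood of the holomorphic curves. Let $I_N(f)$ consist of the triples $(r,z,l)$ with $r,l\leq N$ and $z$ a site of the $r$th generator on $u(f)$. Set
\[\lambda_{(r,z,l)}(f)=\bigl(\kappa_z\otimes w_l\circ f\bigr)^{0,1}.\]
The germ of this construction depends on $\ex B$ only through $J$ and the framing.

Property (\ref{p2}) holds because the $u(f_v)$ are pieces of $u(f)$. For property (\ref{p3}), cut all the nodes of $u(f)$. The $\kappa_z$ are then seen to be dense among compactly supported one forms on each smooth component of $f$, and the $w_l$ span $T\ex B$. So the closed span of the $\lambda_i(f)$ contains every element of $Y(f)$ supported away from the edges. Such elements are dense in $Y(f)$, by exponential decay.

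The statements about continuation in property (\ref{p1}) were checked above. It remains to show that the $\lambda_i$ have finite type near a holomorphic curve $f_0$. For a lifted curve $f$, let $q(f)$ list the coordinates, in the fiber of $\ex C(\hat f)$, of the points where $\iota\circ f$ meets the subspaces $L_p$ of a slice at $u(f_0)$. This is a regular function of $f$, by the implicit function theorem. Mark the fibers of $\ex C(\hat f)$ at arbitrary points $q$ near $q(f_0)$. By \cite[Theorem 2.25]{egw}, this gives a fiberwise holomorphic map $\ex C(\hat f)\longrightarrow\mathcal C$ which is regular, jointly with $q$. Through this map, $\xi$ becomes a regular function of $f$, and each $\kappa_z$ becomes a regular family of one forms on $\ex C(\hat f)$ with parameters $(q,\xi)$. These one forms vanish near the edges. Hence each $\lambda_i$ has finite type.\qed

\end{document}
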